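# A short proof of the Douc–Moulines–Soulier bounds for subgeometrically ergodic Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douc, Moulines and Soulier gave explicit subgeometric bounds on $\|P^n(x,\cdot)-P^n(x',\cdot)\|_f$ in terms of hitting times of a small set. We derive their theorem, for all rates and all interpolated norms, from three one-step relations for a single positive operator. The proof needs no coupling time, no supermartingale and no outside lemma, and it improves $R(n)$ to $R(n+1)$ in the bounds. The printed statement contains an index error and omits a normalising factor 2. A two-state example shows that both must be corrected, and we prove the corrected statement.

## 1. The theorem

### Setting

The hypotheses are those of [1]. Let $P$ be a Markov kernel on $(\mathsf X,\mathcal X)$.

**(A1)** There are $C\in\mathcal X$, $\epsilon\in(0,1]$ and a probability measure $\nu$ such that $P(x,\cdot)\ge\epsilon\nu$ for all $x\in C$.

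For $x\in C$ write $P(x,\cdot)=\epsilon\nu+(1-\epsilon)Q(x,\cdot)$, with $Q(x,\cdot)=\nu$ if $\epsilon=1$. Put $D=C\times C$. Let $\check P$ be any Markov kernel on $\mathsf X^2$ whose two marginals at $z=(x,x')$ are

- $P(x,\cdot)$ and $P(x',\cdot)$ if $z\notin D$;
- $Q(x,\cdot)$ and $Q(x',\cdot)$ if $z\in D$.

Let $(Z_j)$ be the chain with kernel $\check P$, and let $\mathbb E_z$ denote expectation when $Z_0=z$. Set
$$\sigma=\inf\{j\ge0:Z_j\in D\},\qquad \tau=\inf\{j\ge1:Z_j\in D\}.$$

Let $r$ be a subgeometric rate: $r(0)=1$, $r$ is nondecreasing, and $n^{-1}\log r(n)\downarrow0$. Let $v:\mathsf X^2\to[0,\infty)$ be measurable. Define
$$R(n)=\sum_{j=0}^{n-1}r(j),\qquad U(z)=\mathbb E_z\sum_{j=0}^{\sigma}r(j),\qquad V(z)=\mathbb E_z\sum_{j=0}^{\sigma}v(Z_j).$$

**(A2)** $U$ is finite, and $b_U:=\sup_{z\in D}\mathbb E_z\sum_{j=0}^{\tau-1}r(j)<\infty$.

**(A3)** $V$ is finite, and $b_V:=\sup_{z\in D}\check PV(z)=\sup_{z\in D}\mathbb E_z\sum_{j=1}^{\tau}v(Z_j)<\infty$.

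We use the abbreviations
$$q=\frac{1-\epsilon}{\epsilon},\qquad M_V=q\,b_V,\qquad W=V+M_V,\qquad \mu_n^z=P^n(x,\cdot)-P^n(x',\cdot).$$

For $f\ge0$, the norm $\|\mu\|_f$ is the supremum of $|\mu(h)|$ over measurable $h$ with $|h|\le f$. By truncation, bounded $h$ suffice. As in [1], $\|\cdot\|_{\rm TV}$ is the case $f\equiv1$.

Finally, let $\rho\in[0,1]$, and let $\alpha,\beta$ be nonnegative functions with
$$\alpha(u)\beta(w)\le\rho u+(1-\rho)w\qquad(u,w\ge0).$$
Let $f,g$ be nonnegative functions on $\mathsf X$ such that, for all $x,x'$,
$$f(x)+f(x')\le W(x,x'),\qquad g(x)+g(x')\le\beta\big(W(x,x')\big).$$

### The printed statement

Theorem 2.1 of [1] sets
$$M_U=\sup_{k\ge0}\big(q\,b_U\,r(k)-R(k+1)\big)_+$$
and asserts that, for $n\ge1$,
$$\|\mu_n^z\|_{\rm TV}\le\frac{U(z)+M_U}{R(n)+M_U},\tag{1}$$
$$\|\mu_n^z\|_f\le V(z)+M_V,\tag{2}$$
$$\alpha\big(R(n)+M_U\big)\,\|\mu_n^z\|_g\le\rho\big(U(z)+M_U\big)+(1-\rho)\big(V(z)+M_V\big).\tag{3}$$

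Read literally, (1) and (3) are false, as Section 4 shows. The left side of (1) needs a factor $\frac12$, and an index in $M_U$ must be shifted by one. There are two natural ways to make the shift.

The first keeps the formula for $M_U$ and indexes the sum in $b_U$ like the sum in $b_V$. This is what the authors do in their companion paper [2]:
$$b_U^+=\sup_{z\in D}\mathbb E_z\sum_{j=1}^{\tau}r(j),\qquad M^+=\sup_{k\ge0}\big(q\,b_U^+\,r(k)-R(k+1)\big)_+ .$$

The second keeps $b_U$ and uses the sequence that appears in Remark 1 of [1]:
$$M'=\sup_{k\ge1}\big(q\,b_U\,r(k)-R(k)\big)_+ .$$

Both constants equal $M_U$ when $r\equiv1$ or $\epsilon=1$. The following theorem covers both corrections.

### The statement proved here

**Theorem.** *Assume (A1)–(A3). Let $M\in[0,\infty)$ satisfy*
$$(1-\epsilon)\,\mathbb E_z\sum_{j=1}^{\tau}r(k+j)\le\epsilon\big(R(k+1)+M\big)\qquad(k\ge0,\ z\in D).\tag{$*$}$$
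*Then, for all $z\in\mathsf X^2$, $n\ge0$ and $0\le u\le R(n+1)+M$,*
$$\tfrac12\|\mu_n^z\|_{\rm TV}\le\frac{U(z)+M}{R(n+1)+M},\tag{a}$$
$$\|\mu_n^z\|_f\le V(z)+M_V,\tag{b}$$
$$\alpha(u)\,\|\mu_n^z\|_g\le\rho\big(U(z)+M\big)+(1-\rho)\big(V(z)+M_V\big).\tag{c}$$
*Moreover, $M^+$ and $M'$ are finite and satisfy $(*)$.*

Since $R(n)\le R(n+1)$, we may take $u=R(n)+M$. So the theorem contains (1)–(3), with the factor $\frac12$ and either corrected constant, under no additional hypothesis.

## 2. Previous proofs and what is new

Subgeometric convergence under moment conditions on return times is due to Nummelin and Tuominen [3] and to Tuominen and Tweedie [4], without computable constants.

To my knowledge, the simplest existing argument for the bounds above is the original one [1, Section 4]. It has four stages.

1. It constructs a coupled chain on $\mathsf X^2\times\{0,1\}$ and applies the coupling inequality.
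2. It invokes [5, Lemma 1] to pass to the $\check P$-chain with weight $(1-\epsilon)^{N_{n-1}}$, where $N_{n-1}$ counts visits to $D$.
3. It builds two auxiliary processes and two random products. It compares the products with that weight along the successive visits to $D$, treating $\epsilon=1$ separately.
4. It shows that each process, divided by its product, is a supermartingale.

Later work proves related statements. The companion paper [2] bounds sums such as $\sum_n r(n)\|\mu_n^z\|_{\rm TV}$, using stages 1 and 2 followed by a decomposition into excursions. Andrieu, Fort and Vihola [6] obtain explicit summed bounds under a drift condition, also by coupling. Cañizo and Mischler [7] give subgeometric Harris theorems by semigroup and interpolation arguments. They assume Lyapunov conditions rather than (A2)–(A3), and their constants are different.

**What is new** is a proof that dispenses with all four stages. Put the factor $1-\epsilon$ into the kernel $\check P$. The resulting operator acts on differences $h(x)-h(x')$ exactly as $P$ acts on $h$. The constants $M$ and $M_V$ then make the two drift inequalities hold everywhere, with no error term on $D$, so they can simply be iterated. The gain from $R(n)$ to $R(n+1)$ and the correction of the statement are by-products.

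Several ingredients are borrowed. The operator is the uncoupled block of the coupling kernel in [1]. The functions $F_k$ below are, up to additive constants, the drift sequence used in [1], which goes back to [4]. Estimating differences of test functions in one step is the method of Hairer and Mattingly [8] for geometric rates. Absorbing a contraction factor into a kernel appears, for iterated Lipschitz maps, in Steinsaltz [9] and in Qu, Blanchet and Glynn [10].

## 3. Proof of the theorem

Define
$$K=(1-\epsilon\mathbf 1_D)\,\check P,\qquad \Delta h(x,x')=h(x)-h(x'),\qquad F_k(z)=M+\mathbb E_zR(k+1+\sigma).$$
The kernel $K$ is nonnegative, so it preserves inequalities. Also $F_0=U+M$ and $F_n\ge R(n+1)+M\ge u$.

We claim that, for bounded measurable $h$ and all $k\ge0$,
$$\text{(i)}\ \ \Delta Ph=K\Delta h,\qquad\quad\text{(ii)}\ \ KW\le W-v,\qquad\quad\text{(iii)}\ \ KF_{k+1}\le F_k .$$

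**(i)** Off $D$, this holds because $\check P$ has marginals $P$. On $D$, the terms $\epsilon\nu(h)$ cancel:
$$Ph(x)-Ph(x')=(1-\epsilon)\big(Qh(x)-Qh(x')\big)=K\Delta h(x,x').$$

**(ii)** Off $D$, conditioning on the first step gives $\check PV=V-v$, so $KW=W-v$. On $D$ we have $V=v$, so
$$KW\le(1-\epsilon)(b_V+M_V)=M_V=W-v.$$

**(iii)** The chain $(Z_{j+1})_{j\ge0}$ first hits $D$ at time $\tau-1$. Conditioning on the first step therefore gives
$$\check PF_{k+1}(z)=M+\mathbb E_zR(k+1+\tau).$$
Off $D$ we have $\tau=\sigma$, so this equals $F_k(z)$. On $D$ we have $F_k(z)=M+R(k+1)$, so $(*)$ gives
$$KF_{k+1}(z)=(1-\epsilon)\Big(F_k(z)+\mathbb E_z\sum_{j=1}^{\tau}r(k+j)\Big)\le(1-\epsilon)F_k(z)+\epsilon F_k(z)=F_k(z).$$

**Iteration.** Let $h$ be bounded and measurable with $|h|\le g$. Then
$$\alpha(u)|\Delta h|\le\alpha(u)\beta(W)\le\rho F_n+(1-\rho)W.$$
Applying each of (i)–(iii) $n$ times, we get
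$$\alpha(u)\,|\Delta P^nh|=\alpha(u)\,|K^n\Delta h|\le\rho K^nF_n+(1-\rho)K^nW\le\rho F_0+(1-\rho)W.$$
Since $\Delta P^nh(z)=\mu_n^z(h)$, this proves (c).

The other two bounds are special cases of (c):

- For (a), take $\rho=1$, $\alpha(t)=t$, $\beta\equiv1$, $g\equiv\frac12$ and $u=R(n+1)+M$.
- For (b), take $\rho=0$, $\alpha\equiv1$, $\beta(t)=t$ and $g=f$.

**The constants.** It remains to check $M^+$ and $M'$. This uses two standard properties of subgeometric rates, which we prove for completeness.

Write $r(n)=e^{n\ell(n)}$ for $n\ge1$, so that $\ell(n)\downarrow0$. Then $(i+j)\ell(i+j)\le i\ell(i)+j\ell(j)$. Together with $r(0)=1$, this gives $r(i+j)\le r(i)r(j)$ for all $i,j\ge0$. Hence $b_U^+\le r(1)b_U<\infty$, and for $z\in D$,
$$\mathbb E_z\sum_{j=1}^{\tau}r(k+j)\le\min\big\{b_U^+\,r(k),\ b_U\,r(k+1)\big\}.$$
The first bound gives $(*)$ for $M^+$, and the second gives it for $M'$.

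For $k>m\ge1$ we have $R(k)\ge m\,r(k-m)\ge m\,r(k)e^{-m\ell(k)}$. Letting $k\to\infty$ and then $m\to\infty$ shows that $r(k)/R(k)\to0$. So the suprema defining $M^+$ and $M'$ have only finitely many nonzero terms, and both are finite. ∎

## 4. The corrections are necessary

This section is not used in the proof.

Let $\mathsf X=C=\{0,1\}$, let $\nu$ be uniform, let $v\equiv1$, and for $0<\epsilon<1$ put
$$P(x,\cdot)=\epsilon\nu+(1-\epsilon)\delta_x .$$
This chain is irreducible and aperiodic. Here $\sigma=0$ and $\tau=1$, so (A1)–(A3) hold for every rate $r$, with $U\equiv1$ and $b_U=1$. For $z=(0,1)$,
$$\mu_n^z=(1-\epsilon)^n(\delta_0-\delta_1),\qquad \|\mu_n^z\|_{\rm TV}=2(1-\epsilon)^n .$$

**The factor $\frac12$.** At $n=1$, the right side of (1) equals $1$ whatever the value of $M_U$. The left side exceeds $1$ when $\epsilon<\frac12$. So (1) must be read as a bound on $\sup_A|\mu_n^z(A)|=\frac12\|\mu_n^z\|_{\rm TV}$.

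**The index.** Take $\epsilon=\frac12$ and $r(k)=1+Lk$ with $L>2$. This rate is subgeometric, by concavity of $t\mapsto\log(1+Lt)$. Since $q=1$ and $r(k)\le R(k+1)$, the printed constant is $M_U=0$. Even with the factor $\frac12$, inequality (1) at $n=2$ would say
$$\frac14\le\frac1{2+L}.$$
This is false, by a factor that is unbounded in $L$. The same example refutes (3), on taking $\rho=1$, $\alpha(t)=t$, $\beta\equiv1$ and $g\equiv\frac12$.

The error comes from the drift inequality for the sequence $U_n$ in [1, Section 4]. On $D$ that inequality says
$$\mathbb E_z\sum_{j=1}^{\tau}r(k+j)\le b_U\,r(k),$$
which in this example reads $r(k+1)\le r(k)$.

**The corrected bound is attained.** In the same example,
$$r(k)-R(k)=1-k+\tfrac12Lk(3-k),$$
so $M'=L$. At $n=1$, inequality (a) reads
$$\frac12\le\frac{1+M}{2+L+M}.$$
This is an equality for $M=M'$, and it fails for every smaller $M\ge0$.

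## 5. The summed bounds

The same operator gives the summed bounds of [2, Theorem 1], with the constant obtained in the last step of the proof there.

**Proposition.** *Assume (A1)–(A3). For $\delta>0$ let*
$$M_\delta=\sup_{k\ge0}\big((1+\delta)\,q\,b_U^+\,r(k)-\delta R(k+1)\big)_+ .$$
*Then $M_\delta<\infty$, and for every $f\ge0$ satisfying $f(x)+f(x')\le v(x,x')$ for all $x,x'$,*
$$\frac12\sum_{n\ge0}r(n)\|\mu_n^z\|_{\rm TV}\le(1+\delta)U(z)+M_\delta,\qquad \sum_{n\ge0}\|\mu_n^z\|_f\le V(z)+M_V .$$

*Proof.* The constant is finite because $r(k)/R(k)\to0$. By (i),
$$\tfrac12\|\mu_n^z\|_{\rm TV}\le K^n1(z),\qquad \|\mu_n^z\|_f\le K^nv(z).$$
Iterating (ii) gives $\sum_nK^nv\le W$, which proves the second bound.

For the first bound, put
$$G_k(z)=M_\delta+(1+\delta)\,\mathbb E_zR(k+1+\sigma)-R(k)\ge0 .$$
As in (iii), $KG_{k+1}=G_k-r(k)$ off $D$. On $D$,
$$KG_{k+1}\le(1-\epsilon)\big(M_\delta+\delta R(k+1)+(1+\delta)b_U^+r(k)\big)\le M_\delta+\delta R(k+1)=G_k-r(k).$$
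Iterating gives $\sum_nr(n)K^n1\le G_0=(1+\delta)U+M_\delta$. ∎

## References

Statements quoted from [1] refer to the arXiv text. I have not compared it with the journal version.

1. R. Douc, E. Moulines and P. Soulier, *Computable convergence rates for subgeometrically ergodic Markov chains*, arXiv:math/0511273 (2005). Journal version: Bernoulli **13** (2007), 831–848.
2. R. Douc, E. Moulines and P. Soulier, *Subgeometric ergodicity of Markov chains*, arXiv:0706.1837.
3. E. Nummelin and P. Tuominen, *The rate of convergence in Orey's theorem for Harris recurrent Markov chains with applications to renewal theory*, Stochastic Process. Appl. **15** (1983), 295–311.
4. P. Tuominen and R. L. Tweedie, *Subgeometric rates of convergence of $f$-ergodic Markov chains*, Adv. Appl. Probab. **26** (1994), 775–798.
5. R. Douc, E. Moulines and J. S. Rosenthal, *Quantitative bounds on convergence of time-inhomogeneous Markov chains*, Ann. Appl. Probab. **14** (2004), 1643–1665.
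6. C. Andrieu, G. Fort and M. Vihola, *Quantitative convergence rates for subgeometric Markov chains*, J. Appl. Probab. **52** (2015), 391–404.
7. J. A. Cañizo and S. Mischler, *Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups*, arXiv:2110.09650.
8. M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.
9. D. Steinsaltz, *Locally contractive iterated function systems*, Ann. Probab. **27** (1999), 1952–1979.
10. Y. Qu, J. Blanchet and P. Glynn, *Computable bounds on convergence of Markov chains in Wasserstein distance via contractive drift*, arXiv:2308.10341.
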